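# Joint Source-Channel Secrecy Using Hybrid Schemes: Exact Tradeoffs for Secure Gaussian Broadcast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon cipher system in which a Gaussian source is broadcast over a Gaussian channel to two legitimate users, while a wiretapper tries to cover the source with a list of reconstructions. The case in which the wiretapper has the worst channel and the loosest distortion target was left open by Yu, Li and Li. We determine the admissible region in this case exactly, for every key rate and every feasible pair of legitimate distortions, whenever the wiretapper's target exceeds an explicit multiple of the weak user's distortion. The answer is a closed-form tradeoff between secrecy and the strong user's distortion, and it extends to any number of users. For the other targets we determine the list rate within a universal constant. When the wiretapper's channel lies between those of the two users, we find the least key rate that gives full secrecy. When it is better than both, we find exactly when the point-to-point secrecy limit remains attainable. Achievability uses a hybrid digital-analog code whose digital index selects an orthogonal transform. The main converse combines a two-parameter entropy power inequality with a ball-growing argument.

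## I. Introduction

Joint source-channel coding is attractive for broadcast because a single signal can serve receivers of different quality. Goblick [1] showed that scaling a Gaussian source is optimal on a bandwidth-matched Gaussian channel, whatever the noise level. Hybrid codes, which superimpose digital and analog signals, were developed for other settings in [2]–[4]. Reznic, Feder and Zamir [5] obtained a nontrivial converse for source broadcast by introducing a noisy copy of the source.

On the security side, Yamamoto [7] extended Shannon's cipher system [6] to lossy reconstruction. Schieler and Cuff [8] proposed the more robust criterion of *list secrecy*, under which the wiretapper may output exponentially many reconstructions and is judged by the best one. They solved the noiseless problem. Yu, Li and Li [9] solved the degraded and Gaussian problems with one legitimate user. Secure hybrid codes under other criteria appear in [11]–[14]. In particular, Wilson and Narayanan [11] constructed secure codes whose distortion improves with the channel.

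Yu, Li and Li [10] posed the list secrecy problem for broadcast, and showed that encrypting an uncoded scheme by a random permutation or orthogonal transform costs the legitimate users nothing. Their outer bound treats each user separately, so it cannot detect a conflict between secrecy and serving two users. They point out [10, Remark 3 and the comment after Thm. 10] that their optimality conditions miss the practical scenario, where the wiretapper has a worse channel and a looser target than the legitimate users.

### A. Contributions

We consider the scalar Gaussian system of [10]. Let $N_1<N_2$ be the users' noise variances and $N_0$ the wiretapper's.

1. For $N_0>N_2$ we characterize the admissible region exactly when the wiretapper's target is at least an explicit multiple of the weak user's distortion (Theorem 3). This is the main result. Both bounds of [10] can be arbitrarily far from the answer.
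2. For $N_0>N_2$ and all targets, we determine the optimal list rate within 6 bits, and within 0.7 bit in two broad cases (Theorems 2 and 4).
3. For $N_1\le N_0\le N_2$ we determine the least key rate for full secrecy (Theorem 5). For $N_0<N_1$ we give a necessary and sufficient condition for the outer bound of [10] to be tight at all targets (Theorem 6).

Section II formulates the problem and Section III presents the scheme. Sections IV and V treat the cases $N_0>N_2$ and $N_0\le N_2$. Section VI concludes, and the longer proofs are in the appendices.

## II. Problem Formulation

### A. Problem setup

The source $S^n$ is i.i.d. $\mathcal N(0,1)$. The sender and both users share a key $K$ that is independent of $S^n$ and uniform on $\lceil e^{nR_{\mathsf K}}\rceil$ values. A possibly stochastic encoder maps $(S^n,K)$ to $X^n$. User $i$ observes $Y_i^n$ and the wiretapper observes $Z^n$. These equal $X^n$ plus white Gaussian noise of variance $N_i$ and $N_0$ respectively, where $0<N_1<N_2$ and $N_0\ge0$. User $i$ forms $\widehat S_i^n$ from $(Y_i^n,K)$. The wiretapper knows the code. Logarithms are natural unless bits are specified.

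**Definition 1** ([10]). The tuple $(R_{\mathsf K},R_{\mathsf L},D_0,D_1,D_2)$ is *admissible* if some sequence of codes satisfies the following for every $\epsilon>0$.

1. With probability tending to one, $\|X^n\|^2\le n(P+\epsilon)$ and $\|S^n-\widehat S_i^n\|^2\le n(D_i+\epsilon)$ for $i=1,2$.
2. For all lists $\mathcal L(Z^n)\subset\mathbb R^n$ of size at most $e^{n(R_{\mathsf L}-\epsilon)}$,
$$\mathbb P\Big[\min_{c\in\mathcal L(Z^n)}\|S^n-c\|^2\le n(D_0-\epsilon)\Big]\to0 .$$

Only the marginal channels matter, so we couple the three noises as convenient. Write
$$R(D)=\tfrac12\log\frac1D,\qquad D_i^*=\frac{N_i}{P+N_i},\qquad C_i=R(D_i^*),\quad i=0,1,2 .$$
Feasibility requires $D_i\ge D_i^*$ for $i=1,2$, and user 1 can imitate user 2. We therefore assume these inequalities, together with $D_1\le D_2\le1$ and $0<D_0\le1$.

**Definition 2.** Let $R_{\mathsf L}^*$ be the supremum of admissible list rates for given $(R_{\mathsf K},D_0,D_1,D_2)$. The *key rate for full secrecy*, $R_{\mathsf K}^*(D_1,D_2)$, is the infimum of key rates for which $R_{\mathsf L}^*=R(D_0)$ at every $D_0$.

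At such key rates, the wiretapper's observation does not shorten its list at any target.

### B. Known bounds

By [10, Thms. 5 and 9], for every $P'\le P$ with $N_i/(P'+N_i)\le D_i$, $i=1,2$,
$$R_{\mathsf L}^*\ge\min\Big\{R(D_0),\ R_{\mathsf K}+\tfrac12\log^+\frac{N_0}{(P'+N_0)D_0}\Big\},\tag{1}$$
and
$$R_{\mathsf L}^*\le\min\Big\{R(D_0),\ R_{\mathsf K}+\min_{i=1,2}\Big([C_i-C_0]^++\tfrac12\log^+\frac{D_i}{D_0}\Big)\Big\}.\tag{2}$$

## III. Orthogonal-Transform Based Hybrid Scheme

In [10] the key selects an orthogonal transform. We let the key and a digital index select it together. Whatever part of the index the wiretapper cannot decode then serves as additional key.

Fix jointly distributed $(S,U,V,X)$ with $S\sim\mathcal N(0,1)$, $\mathbb EX^2\le P$, and $U,V$ in Euclidean spaces. Fix $\epsilon>0$.

*Codebook Generation:* Let $L_1=\lceil e^{n(I(U;Y_2)-\epsilon)}\rceil$ and $L_2=\lceil e^{n(I(V;Y_1|U)-\epsilon)}\rceil$. Draw $U^n(i)$, $i\le L_1$, independently from $P_U^n$. For each $i$, draw $V^n(i,j)$, $j\le L_2$, independently from $P_{V|U}^n(\cdot|U^n(i))$. For each key value $k$ and each $i$, draw an independent Haar orthogonal matrix $\Psi_{k,i}$. All of these are public.

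*Encoding:* Consider the following ideal experiment. The indices $(M_1,M_2)$ are uniform and independent of $K$. The pair $(S'^n,X^n)$ is drawn from $P_{SX|UV}^n$ given the selected codewords, and
$$\widetilde S^n=\Psi_{K,M_1}^TS'^n .$$
Given the true source and $K=k$, the encoder draws $\widetilde S^n$ from an optimal quadratic coupling of $\mathcal N(0,I)$ with the ideal law of $\widetilde S^n$ given $k$. It then draws the other variables, including $X^n$, from their ideal conditional law.

*Decoding (for Legitimate Users):* User 2 decodes $M_1$ and user 1 decodes $(M_1,M_2)$. Each estimates $S'^n$ by the symbol-by-symbol conditional mean and applies $\Psi_{K,M_1}^T$.

The layering follows hybrid coding [4], and analysis through an ideal experiment follows [14]. The next theorem is proved in Appendix A.

**Theorem 1 (Hybrid Scheme).** Suppose that
$$I(U;S)\le I(U;Y_2),\qquad I(V;S|U)\le I(V;Y_1|U),$$
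$$D_1\ge\operatorname{mmse}(S|U,V,Y_1),\qquad D_2\ge\operatorname{mmse}(S|U,Y_2).$$
Then
$$R_{\mathsf L}^*\ge\min\big\{R(D_0),\ R_{\mathsf K}+\rho_U+\min\{r_U,\ \rho_V+r_V\}\big\},\tag{3}$$
where
$$\rho_U=[I(U;Y_2)-I(U;Z)]^+,\qquad \rho_V=[I(V;Y_1|U)-I(V;Z|U)]^+,$$
$$r_U=[R(D_0)-I(S;U,Z)]^+,\qquad r_V=[R(D_0)-I(S;U,V,Z)]^+ .$$

The terms correspond to three attacks. The wiretapper may ignore $Z^n$. It may guess the key and the first layer, and then cover what remains. Or it may guess the second layer as well.

We will repeatedly use the following Gaussian choice, of the type found in [2], [3], [11]. For $0\le p_1\le p\le P$, put $s=(p+N_2)/(P+N_2)$ and
$$S=Q+\sqrt s\,G,\qquad X=X_0+\sqrt{p-p_1}\,G+X_1,\qquad U=(Q,X_0).\tag{4}$$
Here $Q,G,X_0,X_1$ are independent centered Gaussians with variances $1-s,\,1,\,P-p,\,p_1$. For an output $Y$ with noise variance $N$,
$$I(U;S)=I(U;Y_2)=R(s),\qquad \operatorname{mmse}(S|U,Y)=s\,\frac{p_1+N}{p+N}.\tag{5}$$

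## IV. Wiretapper with the Worst Channel

In this section $N_0>N_2$. Define
$$\rho=\frac12\log\left(1+\frac{N_0-N_2}{N_2-N_1}\cdot\frac{P+N_1}{P+N_0}\Big(1-\frac{D_1^*}{\min\{D_1,D_2^*\}}\Big)\right).\tag{6}$$
It increases from $0$ at $D_1=D_1^*$ to $C_2-C_0$ at $D_1=D_2^*$. We also use
$$\Delta_i=\frac1{N_i}-\frac1{N_0},\quad \vartheta=\frac{\Delta_2}{\Delta_1},\quad \Gamma=\frac{D_0^*}{D_2^*},\quad \tau=\max\Big\{1,\frac{D_2^*}{D_1}\Big\},\quad q=1-\vartheta\tau .$$
These satisfy
$$e^{2\rho}=\frac{\Gamma q}{1-\vartheta},\qquad \frac{N_2-N_1}{N_0-N_1}\le q<1.\tag{7}$$
Indeed, both sides of the identity are affine in $\tau$, and they agree at $\tau=1$ and at $\tau=D_2^*/D_1^*$. The lower bound on $q$ follows from $\rho\ge0$ and $\Gamma\le N_0/N_2$.

### A. Inner Bound

**Corollary 1.** $R_{\mathsf L}^*\ge\min\{R(D_0),\ R_{\mathsf K}+\rho\}$.

*Proof.* Use (4) with $p_1=0$ and constant $V$. Choose $p\in[0,P]$ with $(1+p/N_1)/(1+p/N_2)=\tau$. By (5), the users' distortions are $D_2^*/\tau\le D_1$ and $D_2^*\le D_2$. Since $1/N_2=\vartheta/N_1+(1-\vartheta)/N_0$,
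$$e^{2\rho_U}=\Gamma\,\frac{1+p/N_0}{1+p/N_2}=\frac{\Gamma q}{1-\vartheta}=e^{2\rho}.\qquad\blacksquare$$

### B. Outer Bound

Let $A,B\in\mathbb R^n$ be arbitrarily dependent vectors with finite fourth moments, and let $\omega$ be any side information. With standard Gaussian vectors $W,W'$ independent of each other and of $(A,B,\omega)$, define
$$\Phi(\alpha,\gamma)=\exp\Big(\frac2n\,I\big(A,B;\ \sqrt\alpha A+W,\ \sqrt\gamma B+W'\ \big|\ \omega\big)\Big),\qquad\alpha,\gamma\ge0 .$$
Costa's inequality [15] makes $\Phi$ concave in each argument. Its multivariate version [16] makes $\sqrt\Phi$ jointly concave; see [17] for a different strengthening. We need concavity of $\Phi$ itself in mixed directions.

**Lemma 1.** $\Phi$ is concave on every segment with direction $(u,-v)$, where $u,v\ge0$.

*Proof.* Let $C$ be the $2n\times2n$ covariance of $(A,B)$ given $\omega$ and both observations. With respect to the coordinatewise signal-to-noise ratios, the mutual information $I$ has gradient $(\frac12\mathbb EC_{aa})_a$ and Hessian $(-\frac12\mathbb EC_{ab}^2)_{a,b}$ [16]. Put $H=C^{1/2}\operatorname{diag}(uI_n,-vI_n)C^{1/2}$. Along the segment,
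$$I'=\tfrac12\mathbb E\operatorname{tr}H,\qquad I''=-\tfrac12\mathbb E\operatorname{tr}H^2 .$$
The matrix $H$ has at most $n$ positive and at most $n$ negative eigenvalues. So $|\operatorname{tr}H|$ is at most the sum of the absolute values of $n$ eigenvalues, and $(\operatorname{tr}H)^2\le n\operatorname{tr}H^2$. Hence $\Phi''/\Phi=\frac2nI''+(\frac2nI')^2\le0$. Continuity extends this to the boundary of the quadrant. $\blacksquare$

Suppose $A$ can be estimated from $(\sqrt\gamma B+W',\omega)$ with mean squared error at most $nD$. The Gaussian maximum entropy bound gives
$$\Phi(\alpha,\gamma)\le\Phi(0,\gamma)(1+\alpha D).\tag{8}$$
Take $\gamma=\Delta_2$, and note that $((1-\vartheta)\alpha,\Delta_2)=(1-\vartheta)(\alpha,0)+\vartheta(0,\Delta_1)$. Lemma 1 and (8) yield
$$\Phi(\alpha,0)\le\Phi(0,\Delta_2)\left[\alpha D+\frac{1-\vartheta\,\Phi(0,\Delta_1)/\Phi(0,\Delta_2)}{1-\vartheta}\right].\tag{9}$$
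When $\omega$ contains the wiretapper's observation, (9) links all three receivers. The more user 1 learns beyond user 2, the less uncertainty the wiretapper can have. Appendix B derives the following bound.

**Theorem 2 (Outer Bound).**
$$R_{\mathsf L}^*\le R_{\mathsf K}+\tfrac12\log\Big(e^{2\rho}+\Gamma\frac{D_2}{D_0}\Big).\tag{10}$$

### C. Optimality of the Proposed Scheme

The term $\Gamma D_2/D_0$ in (10) is small when the wiretapper's target is loose. Our main result, proved in Appendix C, removes it altogether.

**Theorem 3 (Exact Admissible Region).** If $D_0\ge81D_2/q^2$, then for every $R_{\mathsf K}\ge0$,
$$\boxed{\,R_{\mathsf L}^*=\min\{R(D_0),\ R_{\mathsf K}+\rho\}.\,}\tag{11}$$
In particular, (11) holds at every power whenever $D_0\ge81\big(\frac{N_0-N_1}{N_2-N_1}\big)^2D_2$.

The proof applies (9) to the wiretapper's posterior restricted to its heaviest ball. If (11) failed, we could choose the radius so that the weak user's observation almost determines membership in the ball. Inequality (9) would then produce a smaller ball that is heavier than the heaviest ball of its own radius. The argument is related in spirit to decompositions of near-extremizers of Gaussian inequalities [22], but it does not use them.

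*Remark 1.* In the range of Theorem 3, the secrecy supplied by the channel depends on $D_1$ and not on $D_2$. The weak user can be held at its Shannon limit at no cost. Holding the strong user at its limit forfeits all channel secrecy, although the wiretapper is noisier than both users.

*Remark 2.* Some lower bound on $D_0$ is necessary. By (1), formula (11) fails at $R_{\mathsf K}=0$ when $D_0<(1-\vartheta)D_2^*/q$. We have not optimized the threshold.

**Corollary 2 (Many Users).** Let $N_1<\dots<N_m<N_0$, with feasible distortions $D_1\le\dots\le D_m$. For $i<m$, compute $\rho_i$ and $q_i$ from the pair of users $(i,m)$, and let $i^*$ minimize $\rho_i$. If $D_0\ge81D_m/q_{i^*}^2$, then $R_{\mathsf L}^*=\min\{R(D_0),R_{\mathsf K}+\rho_{i^*}\}$.

*Proof.* The converse is Theorem 3 for the pair $(i^*,m)$. In Corollary 1, $\rho_U$ and the stronger users' distortions decrease in $p$. The pair $(i^*,m)$ therefore requires the largest $p$, and its code serves all users. $\blacksquare$

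### D. Comparison with Known Bounds

Take $(N_1,N_2,N_0)=(1,2,101)$, $P=10^6$, $D_1=1.1D_1^*$, $D_2=D_2^*$, $D_0=0.02$ and no key. Bounds (1) and (2) place $R_{\mathsf L}^*$ between 0 and 2.82 bits. Theorem 3 gives 1.66 bits.

Both gaps are unbounded in general. Fix $N_1,N_2$, and take $R_{\mathsf K}=0$, $D_1=(1+N_0^{-1/2})D_1^*$, $D_2=D_2^*$, $D_0=1/N_0$ and $P=N_0^3$. As $N_0\to\infty$, bound (1) is zero and bound (2) is $\frac12\log N_0+O(1)$, while $R_{\mathsf L}^*=\frac14\log N_0+O(1)$.

The new outer bound is accurate for all parameters. The proof is in Appendix D.

**Theorem 4 (Universal Gap).** Let $\overline R$ be the smaller of the right sides of (2) and (10). Then $\overline R-R_{\mathsf L}^*$ is at most 6 bits. It is at most 0.7 bit if $D_0\le D_1$ or $D_2/D_2^*\le D_1/D_1^*$.

## V. Wiretapper with a Better Channel

When $N_0\le N_2$ and $D_0\ge D_2$, bounds (1) and (2) coincide. What remains is a wiretapper with a fine target. The next two theorems are proved in Appendices E and F.

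### A. Wiretapper Between the Two Users

**Theorem 5 (Key Rate for Full Secrecy).** Let $N_1\le N_0\le N_2$, and put
$$\theta=\frac{N_2-N_0}{N_2-N_1},\qquad u_1=N_0\frac{D_1}{D_1^*},\qquad u_2=N_0+N_2\Big(\frac{D_2}{D_2^*}-1\Big).$$
Then
$$R_{\mathsf K}^*=\frac12\log\max\Big\{\frac1{D_2},\ \ \frac{P+N_0}{u_1},\ \ \theta\,\frac{P+N_1}{u_1}+(1-\theta)\frac{P+N_2}{u_2}\Big\}.\tag{12}$$

The first two terms are implied by (2). The third is the cost of serving both users. It is strictly the largest, for example, when $N_1<N_0<N_2$, $D_2=D_2^*$ and $D_1^*<D_1<D_2^*$.

### B. Wiretapper Better than Both Users

This case includes Shannon's noiseless wiretapper, $N_0=0$. If user 1 were alone, key rate $R(D_1)$ would be necessary and sufficient for full secrecy [9].

**Theorem 6 (Tightness of the Point-to-Point Bound).** For $N_0<N_1$, the following are equivalent.

- (a) $\frac{N_1}{N_2}D_1+\big(1-\frac{N_1}{N_2}\big)D_2\ge D_2^*$.
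- (b) $R_{\mathsf L}^*=\min\{R(D_0),\ R_{\mathsf K}+\frac12\log^+(D_1/D_0)\}$ for all $R_{\mathsf K}$ and $D_0$.
- (c) $R_{\mathsf K}^*=R(D_1)$.

## VI. Concluding Remarks

Secrecy obtained from a key costs the legitimate users nothing [10]. Secrecy obtained from the channel does have a cost: it is paid in the strong user's distortion, at the exact rate given by (6) and (11).

The admissible region is not yet known exactly everywhere. For $N_0>N_2$ and targets below the threshold of Theorem 3, we have the approximation of Theorem 4. For $N_1\le N_0\le N_2$, we determined $R_{\mathsf K}^*$ but not $R_{\mathsf L}^*$ at each fixed $D_0<D_2$. For $N_0<N_1$, the value of $R_{\mathsf K}^*$ is open when (a) fails.

In the appendices we omit the superscript $n$. The abbreviation w.h.p. means "with probability tending to one," $\imath$ denotes information density, and $\mathrm{KL}$ denotes relative entropy. We use the data processing bound
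$$\mathrm{KL}(\nu\|\mu)\ge\nu(F)\log\frac1{\mu(F)}-\log2\tag{13}$$
for any event $F$. We also use Talagrand's inequality [19]: $W_2^2(\nu,\mu)\le2D\,\mathrm{KL}(\nu\|\mu)$ for $\mu=\mathcal N(c,DI)$.

## Appendix A: Proof of Theorem 1

Probabilities include the random codebook. The selected codewords, $S'$, $X$ and the channel outputs are then jointly i.i.d.

**Source approximation.** Given the codebook and $K=k$, the density of $\widetilde S$ relative to $\mathcal N(0,I)$ at a point $s$ is
$$\frac1{L_1L_2}\sum_{i,j}e^{\imath(U(i),V(i,j);\,\Psi_{k,i}s)} .$$
Apply Jensen's inequality to the unselected codewords. The expected divergence from $\mathcal N(0,I)$ is at most
$$\mathbb E\log\Big(1+\frac{e^{\imath(U;S')}}{L_1}+\frac{e^{\imath(U,V;S')}}{L_1L_2}\Big)\le n(2\epsilon+o(1)),$$
by the law of large numbers in $L^1$. Talagrand's inequality gives
$$\mathbb E\|S-\widetilde S\|^2\le n(4\epsilon+o(1)).\tag{14}$$

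**Legitimate users.** The rates satisfy the conditions for superposition decoding [23, Ch. 5]. By the law of large numbers, the power constraint holds and the users attain their distortions with respect to $\widetilde S$, w.h.p.

**Secrecy.** Call $\{s:|\|s\|^2-n|\le n\epsilon\}$ the shell. We use two facts about balls of radius $\sqrt n(\sqrt{D_0}+O(\epsilon))$.

(F1) The Gaussian measure of the intersection of such a ball with the shell is at most $e^{-n(R(D_0)-O(\epsilon))}$. The same bound holds for the probability that a Haar-rotated point of the shell falls in the ball. These are the usual volume and spherical cap bounds.

(F2) A sum of independent variables in $[0,a]$ with total mean at most $b$ exceeds $2b+n^2a$ with probability at most $e^{-n^2}$, by the Chernoff bound. Every ball under consideration that meets the shell lies in one of $e^{O(n)}$ fixed balls whose radius is larger by $\epsilon\sqrt n$. As in [8], [10], a union bound therefore controls such sums for all balls simultaneously.

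Let $\mathcal T$ be the event that $S'$ is in the shell and that each of $\imath(S';U,Z)$, $\imath(S';U,V,Z)$ and $\imath(V;Z|U)$ exceeds its mean by at most $n\epsilon$. Conditions with infinite mean are omitted. Then $\mathcal T$ holds w.h.p. Let $\mathcal C$ denote the codewords, and put
$$\xi_i(B)=\mathbb P[S'\in B,\ \mathcal T\mid M_1=i,Z,\mathcal C].$$

*Step 1.* We claim that, w.h.p.,
$$\sup_B\xi_{M_1}(B)\le e^{-n(\min\{r_U,\,\rho_V+r_V\}-O(\epsilon))}.\tag{15}$$
Let $\zeta_j(B)$ be the same probability conditioned also on $M_2=j$. A change of measure and (F1) give $\zeta_j(B)\le e^{-n(r_V-O(\epsilon))}$. This proves (15) if $\rho_V=0$.

Otherwise $N_0>0$, and
$$\xi_{M_1}(B)=\frac{\sum_jw_j\zeta_j(B)}{\sum_jw_j},\qquad w_j=\frac{p(Z|U(M_1),V(M_1,j))}{p(Z|U(M_1))}.$$
The average $L_2^{-1}\sum_jw_j$ is a likelihood ratio evaluated under the law in its numerator. Hence it is at least $e^{-n\epsilon}$ w.h.p.

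Each term $w_j\zeta_j(B)$ is at most $e^{n(I(V;Z|U)-r_V+O(\epsilon))}$. Given the indices, the selected codewords and $Z$, the terms with $j\ne M_2$ are independent. Each has mean equal to the probability of $\{S'\in B\}\cap\mathcal T$ given $(U,Z)$ under the i.i.d. law, which is at most $e^{-n(r_U-O(\epsilon))}$. Now (F2) gives (15).

*Step 2.* We claim that, w.h.p., the index $i=M_1$ satisfies
$$\mathbb P[M_1=i\mid Z,\mathcal C]\le e^{-n(\rho_U-O(\epsilon))}.\tag{16}$$
We may assume $\rho_U>0$. Then $N_0>N_2$, so $I(V;Z|U)\le I(V;Y_1|U)$. The left side of (16) equals
$$\frac1{L_1}\cdot\frac{p(Z|U(M_1))}{p(Z)}\cdot\frac{p(Z)}{p(Z|\mathcal C)}\cdot\frac{\sum_jw_j}{L_2}.$$
W.h.p., the second factor is at most $e^{n(I(U;Z)+\epsilon)}$. The third factor and $L_2^{-1}\sum_{j\ne M_2}w_j$ have mean at most one, so they are at most $e^{n\epsilon}$ w.h.p. Finally, $w_{M_2}/L_2\le e^{2n\epsilon}$ on $\mathcal T$. This proves (16).

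*Step 3.* Given $(Z,\mathcal C)$, call an index $i$ good if it satisfies the bounds (15) and (16). The key and the matrices are independent of $(\mathcal C,M_1,M_2,S',Z)$. Therefore
$$\mathbb P[\widetilde S\in B,\ \mathcal T,\ M_1\text{ good}\mid Z,\mathcal C,\Psi]=\sum_k\sum_{i\text{ good}}\frac{\mathbb P[M_1=i|Z,\mathcal C]}{\lceil e^{nR_{\mathsf K}}\rceil}\,\xi_i(\Psi_{k,i}B).$$
Given $(Z,\mathcal C)$, the summands are independent and are bounded by means of (15) and (16). By (F1), their total mean is at most $e^{-n(R(D_0)-O(\epsilon))}$.

Let $R$ be the right side of (3). By (F2), w.h.p. the sum is at most $e^{-n(R-O(\epsilon))}$ for all $B$. So for a suitable constant $c$, the best list of rate $R-c\epsilon$ covers $\widetilde S$ within distortion $D_0$ with vanishing probability.

By (14), $\|S-\widetilde S\|^2\le n\sqrt\epsilon$ except with probability $4\sqrt\epsilon+o(1)$. Letting $\epsilon\to0$ slowly and fixing a codebook realization completes the proof. $\blacksquare$

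## Appendix B: Proof of Theorem 2

Take codes for an admissible tuple. We may assume $\|X\|^2\le n(P+o(1))$ surely, by sending zero on an event of vanishing probability. We may also assume that the decoders are deterministic and that $\|\widehat S_i\|\le2\sqrt n$, by projection. Put $\omega=(Z,K)$. The first lemma holds for every $N_0$.

**Lemma 2.** For $R<R_{\mathsf L}-R_{\mathsf K}$ and $D<D_0$, there are events $\mathcal H$, determined by $(S,\omega)$, such that $\mathbb P[\mathcal H]\to1$ and
$$\mathbb P[\mathcal H,\ \|S-c\|^2\le nD\mid\omega]\le e^{-nR}\quad\text{for all }c\in\mathbb R^n .\tag{17}$$
Consequently, if $1/(1+\alpha)<D_0$, then
$$I(S;\sqrt\alpha S+W\mid\omega)\ge n(R_{\mathsf L}-R_{\mathsf K}-o(1)).\tag{18}$$

*Proof.* We may assume $R>0$. Fix $D'\in(D,D_0)$ and enumerate the balls of radius $\sqrt{nD'}$ with rational centers. For each $\omega$, select a ball if the part of it outside the previously selected balls has conditional probability above $e^{-nR}$. At most $e^{nR}$ balls are selected.

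Their centers, collected over all key values, form a list of rate at most $R+R_{\mathsf K}+o(1)$. Hence the event $\mathcal H$ that $S$ is in no ball selected for $\omega$ holds w.h.p. Every ball of radius $\sqrt{nD}$ lies in an enumerated ball, which gives (17).

For (18), take $1/(1+\alpha)<D<D_0$ and $c=\frac{\sqrt\alpha}{1+\alpha}(\sqrt\alpha S+W)$. The event in (17) then holds w.h.p. It would have probability at most $e^{-nR}$ if $S$ and $c$ were independent given $\omega$. Apply (13). $\blacksquare$

Now let $N_0>N_2$, and let $Y_i'=\sqrt{\Delta_i}X+W_i$ with fresh standard Gaussian noise. We may take $Y_i=N_i(Z/N_0+\sqrt{\Delta_i}Y_i')$. This has the correct law and is a sufficient statistic of $(Z,Y_i')$ for $X$. Define the following functions of $(S,X,\omega)$:
$$\ell_i=\tfrac1n\mathrm{KL}(P_{Y_i'|X}\|P_{Y_i'|\omega}),\qquad d=\tfrac1n\mathbb E\big[\|S-\widehat S_2\|^2\,\big|\,S,X,\omega\big].$$

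**Lemma 3.** The positive parts of
$$\ell_2-\tfrac12\log\Gamma,\qquad \tfrac12\log\tau-(\ell_1-\ell_2),\qquad d-D_2\tag{19}$$
tend to zero in mean.

*Proof.* Let $\imath_i=\imath(X;Y_i'|\omega)$, so that $n\ell_i=\mathbb E[\imath_i|S,X,\omega]$. By sufficiency,
$$\imath_1-\imath_2=\imath(X;Y_1|K)-\imath(X;Y_2|K).$$

For any reference density $Q$ and true output density $p$, we have $\mathbb P[\log(Q/p)>t]\le e^{-t}$. The reference $\mathcal N(0,(P+N_2)I)$ gives $\imath(X;Y_2|K)\le nC_2+o(n)$ w.h.p. Next, $\|X-\frac P{P+N_0}Z\|^2\le nPD_0^*+o(n)$ w.h.p., and $1+\Delta_2PD_0^*=\Gamma$. So the reference $\mathcal N(\sqrt{\Delta_2}\frac P{P+N_0}Z,\Gamma I)$ gives $\imath_2\le\frac n2\log\Gamma+o(n)$ w.h.p.

Consider the event that user 1 succeeds, $\|S\|^2=n+o(n)$, and $\imath(X;Y_1|K)\le t$. Change measure to make $Y_1$ independent of $(S,X)$ given $K$. The volume bound shows that this event has probability at most $e^{t-nR(D_1)+o(n)}$. Thus $\imath(X;Y_1|K)\ge nR(D_1)-o(n)$, and hence $\imath_1-\imath_2\ge\frac n2\log(D_2^*/D_1)-o(n)$, w.h.p.

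The variables $\imath_i/n$ are bounded in $L^2$, since $\mathbb P[\imath_i<-t]\le e^{-t}$ and $\mathbb P[\imath_i>\|Y_i'\|^2/2+t]\le e^{-t}$. So is $\|S-\widehat S_2\|^2/n$. By uniform integrability, the bounds above and user 2's distortion constraint pass to conditional expectations. Finally, $\ell_1\ge\ell_2$ by data processing, which covers the case $\tau=1$. $\blacksquare$

Apply (9) with $(A,B)=(S,X)$, so that $\Phi(0,\Delta_i)=e^{2\mathbb E\ell_i}$. By Lemma 3 and (7),
$$\Phi(\alpha,0)\le e^{2\rho}+\alpha\Gamma D_2+o(1).$$
Taking $\alpha=1/D_0$ and using (18) proves (10). $\blacksquare$

## Appendix C: Proof of Theorem 3

By Corollary 1 and (2), it suffices to rule out an admissible $R_{\mathsf L}>R_{\mathsf K}+\rho+\delta$ with $\delta>0$. We keep the notation of Appendix B. For small $\epsilon>0$, set
$$D'=D_2+\epsilon,\qquad J=\lceil2/q\rceil,\qquad r_j=\Big(\frac3{\sqrt q}+2j\Big)\sqrt{D'},\quad0\le j\le J.$$
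Since $3/\sqrt q+2J<9/q$, we have $r_J^2<D_0$ for small $\epsilon$.

*Step 1: a stable typical set.* Write $\xi=(S,X,\omega)$ and $\eta=(Y_2',\omega)$, so that $\widehat S_2$ is a function of $\eta$. Let $\mathcal E=\{\|S-\widehat S_2\|^2\le nD'\}$. Take $\mathcal H$ from Lemma 2 with $R=\rho+\delta$ and $D=r_J^2$. Let $\mathcal A_0$ be the set of $\xi$ for which $\mathcal H$ holds and the three quantities in (19) are at most $\epsilon$. Then $\mathbb P[\mathcal A_0]\to1$.

Define decreasing sequences of sets by
$$\mathcal B_t=\{\eta:\mathbb P[\mathcal E,\ \xi\in\mathcal A_t\mid\eta]\ge1/n\},$$
$$\mathcal A_{t+1}=\{\xi\in\mathcal A_t:\mathbb P[\mathcal E,\ \eta\in\mathcal B_t\mid\xi]\ge1-\epsilon\}.$$
Their intersections $\mathcal A$ and $\mathcal B$ satisfy
$$\mathbb P[\mathcal E,\ \eta\in\mathcal B\mid\xi]\ge1-\epsilon\ \text{ on }\mathcal A,\qquad \mathbb P[\mathcal E,\ \xi\in\mathcal A\mid\eta]\ge1/n\ \text{ on }\mathcal B.\tag{20}$$

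Let $\mathcal F=\mathcal E\cap\bigcup_t\{\xi\in\mathcal A_t,\ \eta\notin\mathcal B_t\}$. Considering, for each $\eta$, the first $t$ with $\eta\notin\mathcal B_t$ shows that $\mathbb P[\mathcal F]\le1/n$. Every $\xi\in\mathcal A_0\setminus\mathcal A$ has $\mathbb P[\mathcal E^c\cup\mathcal F\mid\xi]>\epsilon$. Hence
$$\mathbb P[\mathcal A_0\setminus\mathcal A]\le\frac{\mathbb P[\mathcal E^c]+1/n}{\epsilon}\to0.$$
For large $n$ we may therefore fix a value of $\omega$ such that the conditional law $\mu$ of $(S,X)$ has $\mu(\mathcal A)>0$.

*Step 2: ball growing.* Define $m_j$ by
$$e^{-nm_j}=\max_c\ \mu\big(\mathcal A\cap\{\|S-c\|\le r_j\sqrt n\}\big).$$
The maximum exists because this mass is upper semicontinuous in $c$ and vanishes at infinity. By (17),
$$\infty>m_0\ge m_1\ge\dots\ge m_J\ge\rho+\delta.$$
Put $\psi=m_0-\rho\ge\delta$, and choose $j<J$ with $m_j-m_{j+1}\le\psi/J$. Let $c$ be a maximizing center for $r_j$, and let $\nu$ be $\mu$ conditioned on the corresponding set. Then $\mathrm{KL}(\nu\|\mu)=nm_j$.

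Let $\nu_i,\mu_i$ be the laws of $Y_i'$ under $\nu,\mu$, and put $k_i=\frac1n\mathrm{KL}(\nu_i\|\mu_i)$. Data processing gives $k_2\le k_1\le m_j$. Consider the set
$$F=\{\eta\in\mathcal B:\|\widehat S_2-c\|\le(r_j+\sqrt{D'})\sqrt n\}.$$
The first part of (20) gives $\nu_2(F)\ge1-\epsilon$. On $F\cap\mathcal E$, the source is within $r_{j+1}\sqrt n$ of $c$. So the second part of (20) gives $\mu_2(F)\le ne^{-nm_{j+1}}$. By (13),
$$m_j-k_2\le\frac\psi J+\epsilon m_0+\frac{\log2n}n .\tag{21}$$

*Step 3: an upper bound on the spread of $\nu$.* Define $\Phi$ with $(A,B)=(S,X)\sim\nu$, and put $g=m_j-k_2+\epsilon$. The identity $I_\nu(X;Y_i')=n(\mathbb E_\nu\ell_i-k_i)$ and the definition of $\mathcal A_0$ give
$$\Phi(0,\Delta_2)\le\Gamma e^{2g-2m_j},\qquad \frac{\Phi(0,\Delta_1)}{\Phi(0,\Delta_2)}\ge\tau e^{-2g}.$$
Under $\nu$, the estimate $\widehat S_2$ has mean squared error at most $nD'$. Thus (9) and (7) give
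$$
\begin{aligned}
e^{2m_j}\Phi(\alpha,0)&\le\Gamma e^{2g}\Big[\alpha D'+\frac{1-(1-q)e^{-2g}}{1-\vartheta}\Big]\\
&\le e^{2\rho+2g}\Big[1+\frac{\alpha D'+2(1-q)g}q\Big].
\end{aligned}
$$
Taking logarithms,
$$m_j+\tfrac1nI_\nu(S;\sqrt\alpha S+W)\le\rho+\frac{g+\alpha D'/2}q .\tag{22}$$

*Step 4: a lower bound on the spread of $\nu$.* By the definition of $m_0$, every ball of radius $r_0\sqrt n$ has $\nu$-probability at most $e^{-n(m_0-m_j)}$. Also $m_0-m_j\le\psi$.

Take $\alpha=8\psi/r_0^2$, and let $S,\bar S$ be independent source vectors drawn under $\nu$. Mutual information is at least the cutoff rate [21, Ch. 5], which for this Gaussian channel means
$$I_\nu(S;\sqrt\alpha S+W)\ge-\log\mathbb E\,e^{-\alpha\|S-\bar S\|^2/8}.$$
Splitting the expectation at distance $r_0\sqrt n$ bounds it by $e^{-n(m_0-m_j)}+e^{-n\psi}$. Therefore
$$I_\nu(S;\sqrt\alpha S+W)\ge n(m_0-m_j)-\log2 .\tag{23}$$

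*Step 5: contradiction.* We have $1/J\le q/2$ and $\alpha D'/2=4q\psi/9$. Combining (21)–(23),
$$\psi\le\Big(\frac12+\frac49\Big)\psi+\frac\epsilon q(1+\rho+\psi)+\frac{\log4n}{qn}.$$
Since $\psi\ge\delta$, this is false when $\epsilon$ is small in terms of $\delta,\rho,q$ and $n$ is large. $\blacksquare$

## Appendix D: Proof of Theorem 4

Put $x_i=D_i/D_i^*$ for $i=1,2$.

**Case 1: $D_0\le D_1$ or $x_2\le x_1$.** Let $x=\min\{x_1,x_2\}$ and $w=xD_0^*$. By (2) or (10),
$$\overline R\le\min\big\{R(D_0),\ R_{\mathsf K}+\tfrac12\log(e^{2\rho}+w/D_0)\big\}.$$
Let $b=\max\{e^{2\rho}D_0,\ w/(1+w)\}$. Corollary 1, together with (1) for $P'=P/x$, gives
$$R_{\mathsf L}^*\ge\min\{R(D_0),\ R_{\mathsf K}+\tfrac12\log(b/D_0)\}.$$
If $b\ge1$, there is no gap. Otherwise $w\le b/(1-b)$, and the gap is at most
$$\tfrac12\log\min\Big\{\frac1b,\ 1+\frac1{1-b}\Big\}\le\tfrac12\log\frac{3+\sqrt5}2<0.7\text{ bit}.$$

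**Case 2: $D_0>D_1$.** Here we use a nonlinear code, based on a map that folds the Gaussian law onto itself.

**Lemma 4.** For each integer $k\ge1$ there is a $5k$-Lipschitz function $f$ such that $f(G)\sim\mathcal N(0,1)$ when $G\sim\mathcal N(0,1)$. Given $f(G)=t$, the variable $G$ is uniform on $m(t)\ge ke^{(1-t^2)/2}$ points. These points split into two sets, each with spacing at least $2/(5k)$.

*Proof.* Let $a_j=\sqrt{1+2\log(k/j)}$ for $1\le j\le k$. Consider the path that moves monotonically between consecutive entries of
$$-\infty,\ a_1,\ -a_1,\ a_2,\ -a_2,\ \dots,\ a_k,\ -a_k,\ +\infty .$$
It crosses almost every level $t$ exactly $m(t)=1+2\#\{j\le k:j<v\}$ times, where $v=ke^{(1-t^2)/2}$. We have $m(t)\ge v$ always, and $m(t)\le3v$ when $|t|<a_1$.

Let $\varphi$ be the standard normal density. Parametrize the path as $t=f(x)$ by $\varphi(x)\,dx=\varphi(t)|dt|/m(t)$. This gives the stated laws. On the two unbounded ends with $|t|>a_1$, we have $f(x)=x$. Elsewhere,
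$$|f'(x)|=m(t)\frac{\varphi(x)}{\varphi(t)}\le3k\sqrt e<5k.$$
Every monotone leg covers $[-1,1]$, so its parameter interval has length at least $2/(5k)$. Between alternate preimages of $t$ lies a complete leg, which gives the spacing. $\blacksquare$

Let $y=\min\{x_2,1/D_0^*\}$. We claim that
$$R_{\mathsf L}^*\ge\min\Big\{R(D_0),\ R_{\mathsf K}+C_1-C_0,\ R_{\mathsf K}+\tfrac12\log\frac{yD_0^*}{3000D_0}\Big\}.\tag{24}$$
For $y<26$ this follows from (1). Otherwise let $k=\lfloor\sqrt{y/26}\rfloor$, and use Theorem 1 with constant $U$ and
$$V=G,\qquad X=\sqrt P\,G,\qquad S=\sqrt{1-D_1^*}\,f(G)+\sqrt{D_1^*}\,W,$$
where $W$ is an independent standard Gaussian. Then $I(V;S)=I(V;Y_1)=C_1$, and user 1 attains $D_1^*$. By the Lipschitz bound, user 2 attains $D_1^*+25k^2D_2^*\le D_2$. Also $\rho_V=C_1-C_0$ and $r_U\ge R(D_0)-I(f(G);Z)$.

Put $\sigma^2=N_0/P\le1/25$. The sum of a unimodal density over points with spacing at least $h$ is at most its maximum plus $1/h$. So, given $f(G)=t$, the density of $Z/\sqrt P$ is at most $(2/\sqrt{2\pi\sigma^2}+5k)/m(t)$. Since $\mathbb E\log m(f(G))\ge\log k$,
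$$e^{2I(f(G);Z)}\le e\Big(\frac2{k\sqrt{D_0^*}}+5\sqrt{2\pi(1+\sigma^2)}\Big)^2\le\frac{e\,(20.4+12.8)^2}{yD_0^*}\le\frac{3000}{yD_0^*}.$$
Here we used $k\ge\frac12\sqrt{y/26}$ and $yD_0^*\le1$. This proves (24).

By (2), the first two terms of (24) are at least $\overline R$. If $y=1/D_0^*$, the third is at least $R(D_0)-\frac12\log3000$. If $y=x_2$, then $yD_0^*=\Gamma D_2$, and the better of (24) and Corollary 1 is within $\frac12\log3001$ of $\overline R$ by (10). This is less than 6 bits. $\blacksquare$

## Appendix E: Proof of Theorem 5

We first reduce full secrecy to a bound on mutual information. The reduction holds for every $N_0$.

**Lemma 5.** For each $\epsilon>0$ there exist $n$ and $(S,X,K)$, with $S\sim\mathcal N(0,I_n)$ independent of $K$, such that
$$\|X\|^2\le n(P+\epsilon),\qquad \operatorname{mmse}(S|Y_i,K)\le n(D_i+\epsilon),\qquad I(S;Z|K)\le n(R_{\mathsf K}^*+\epsilon).$$

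*Proof.* Take $\alpha$ large and $D_0$ slightly above $1/(1+\alpha)$. Take codes with key rate close to $R_{\mathsf K}^*$ and list rate close to $R(D_0)$. Let $\bar S=(\sqrt\alpha S+W)/\sqrt{1+\alpha}$. By (18),
$$I(\bar S;Z|K)=\tfrac n2\log(1+\alpha)-I(S;\bar S|Z,K)\le n(R_{\mathsf K}^*+\epsilon).$$
Since $\frac1n\mathbb E\|S-\bar S\|^2\to0$ as $\alpha\to\infty$, the triple $(\bar S,X,K)$ has the required properties. $\blacksquare$

**Converse.** Use Lemma 5. We suppress $\epsilon$, since the resulting bounds are continuous in it. For an output $Y$ with noise variance $N$, let
$$g(N)=Ne^{2I(X;Y|K)/n},\qquad\bar g(N)=Ne^{2I(X;Y|S,K)/n}.$$
Each has the form $N\Phi(0,1/N)$, so each is concave by Lemma 1. Each is at least $N$, so all of its slopes are at least one. Moreover, $\bar g(N)/N$ is nonincreasing, $g(N)\le P+N$, and $g(N)/\bar g(N)=e^{2I(S;Y|K)/n}$. In particular $\bar g(N_i)\le D_ig(N_i)$.

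Put $u=\bar g(N_0)$, so that $e^{2R_{\mathsf K}^*}\ge g(N_0)/u$. From $\bar g(N_1)\ge uN_1/N_0$ and $u\le D_2g(N_2)-(N_2-N_0)$ we obtain
$$\frac{g(N_1)}u\ge\frac{N_1}{N_0D_1}=\frac{P+N_1}{u_1},\qquad \frac{g(N_2)}u\ge\frac{g(N_2)}{D_2g(N_2)-N_2+N_0}\ge\frac{P+N_2}{u_2}.$$
The third term of (12) now follows from $g(N_0)\ge\theta g(N_1)+(1-\theta)g(N_2)$. The second follows from
$$g(N_0)\ge g(N_1)+N_0-N_1\ge g(N_1)\frac{P+N_0}{P+N_1}.$$
The first follows from $I(S;Z|K)\ge I(S;Y_2|K)\ge nR(D_2)$.

**Achievability.** Use (4) with $V=(V',V'')$. Here
$$V'=X_1+\frac{p_1}{p_1+N_1}\sqrt{p-p_1}\,G$$
is Costa's dirty-paper variable [18], for which $I(V';S|U,Y_1)=0$. The variable $V''$ is an observation of $G$ in independent Gaussian noise, chosen so that
$$I(V;S|U,Y_1)=\tfrac12\log\frac{1+p_1/N_1}{1+p_1/N_0}.$$
The triple $(U,S,V)$ determines $X$, so
$$
\begin{aligned}
I(V;Y_1|U)-I(V;S|U)&=I(V;Y_1|U,S)-I(V;S|U,Y_1)\\
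&=\tfrac12\log(1+p_1/N_0)=I(V;Z|U,S).
\end{aligned}
$$
Hence Theorem 1 applies with $\rho_V=I(V;S|U,Z)$, and key rate $I(S;U,Z)$ gives full secrecy. Write $u=p_1+N_0$. By (5), the scheme attains
$$\widetilde D_1=\frac{sN_1u}{N_0(p+N_1)},\qquad\widetilde D_2=\frac{p_1+N_2}{P+N_2},\qquad e^{2I(S;U,Z)}=\frac{p+N_0}{su}.$$
Note that $u_1\ge N_0$ and $N_0\le u_2\le P+N_0$.

If $u_1\le u_2$, take $p=P$ and $u=u_1$. Both distortion constraints hold, and we attain the second term of (12).

If $u_1>u_2$, take $u=u_2$, so that $\widetilde D_2=D_2$. If $p=p_1$ gives $\widetilde D_1\le D_1$, it attains the first term. Otherwise some $p\in(p_1,P)$ gives $\widetilde D_1=D_1$, because $p=P$ gives $\widetilde D_1<D_1$. Writing $p+N_0=\theta(p+N_1)+(1-\theta)(p+N_2)$ shows that this choice attains the third term. $\blacksquare$

## Appendix F: Proof of Theorem 6

**(a) implies (b).** The upper bound is (2). If $D_1\ge D_2^*$, use Theorem 1 with constant $V$ and $U=X\sim\mathcal N(0,P)$, jointly Gaussian with $S$, where $\operatorname{mmse}(S|X)=D_1$.

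If $D_1<D_2^*$, use (4) with $V=X$, choosing
$$\frac{sN_1}{p+N_1}=D_1,\qquad p_1=\frac{pN_1}{p+N_1}.$$
Then $I(V;S|U)=I(V;Y_1|U)$ and $\operatorname{mmse}(S|U,V)=D_1$. Consequently $r_U\ge r_V=\frac12\log^+(D_1/D_0)$. User 2 attains $(p_1+N_2)/(P+N_2)$, and substitution shows that this value gives equality in (a).

**(b) implies (c).** This is immediate from Definition 2.

**(c) implies (a).** Use Lemma 5, with $o(\cdot)$ now referring to $\epsilon\to0$. Couple the outputs as $X\to Z\to Y_1\to Y_2$. Let $T_0,T_1,T_2$ be the conditional means of $S$ given $K$ and $Z,Y_1,Y_2$ respectively.

The bound on $I(S;Z|K)$ gives $\mathbb E\|S-T_0\|^2\ge nD_1-o(n)$. Also $\mathbb E\|S-T_1\|^2\le nD_1+o(n)$. By orthogonality,
$$\mathbb E\|T_0-T_1\|^2=o(n),\qquad\mathbb E\|T_1-T_2\|^2\le n(D_2-D_1)+o(n).$$
Let $T=\mathbb E[T_1|X,K]$. The Gaussian noises $Z-X$ and $Y_1-X$ have maximal correlation $\sqrt{N_0/N_1}$. Therefore
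$$\Big(1-\frac{N_0}{N_1}\Big)\mathbb E\|T_1-T\|^2\le\mathbb E\big\|T_1-\mathbb E[T_1|X,K,Z]\big\|^2\le\mathbb E\|T_1-T_0\|^2=o(n).$$

Next,
$$\mathbb E\,\mathrm{KL}\big(P_{S|Y_1K}\,\|\,\mathcal N(T_1,D_1I)\big)=I(S;Y_1|K)-nR(D_1)+\frac{\mathbb E\|S-T_1\|^2-nD_1}{2D_1}=o(n).$$
Let $S'=T+\sqrt{D_1}W$. By Talagrand's inequality and the triangle inequality, the laws of $S$ and $S'$ given $K$ can be coupled with $\mathbb E\|S-S'\|^2=o(n)$.

We transfer entropy across this coupling as in [20]. The conditional density $p_K$ of $S'$ is a Gaussian convolution. So $-\nabla^2\log p_K\preceq I/D_1$ and $\mathbb E\|\nabla\log p_K(S')\|^2\le n/D_1$. Taylor's theorem and the Cauchy–Schwarz inequality give
$$h(S)\le-\mathbb E\log p_K(S)\le h(S'|K)+o(n).$$
Thus $I(T;S'|K)\ge nR(D_1)-o(n)$.

Define $\Phi$ with $(A,B,\omega)=(T,X,K)$. We have just shown that $\Phi(1/D_1,0)\ge1/D_1-o(1)$. User 1's constraint gives the same lower bound for $\Phi(0,1/N_1)$. With $t=N_1/N_2$, Lemma 1 and (8) yield
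$$\frac1{D_1}-o(1)\le\Phi\Big(\frac{1-t}{D_1},\frac1{N_2}\Big)\le\frac1{D_2^*}\Big(1+(1-t)\frac{D_2-D_1}{D_1}\Big)+o(1).$$
Letting $\epsilon\to0$ gives (a). $\blacksquare$
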